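\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lma}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exa}[defn]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dd}{\mathrm{d}^{\diamond}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
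\newcommand{\cX}{\mathcal{X}}
\newcommand{\uh}{\underline{h}}
\newcommand{\ux}{\underline{x}}

\begin{document}
\title{\textbf{Non-existence and a sharp solvability criterion for Skorokhod systems driven by Gaussian processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that It\^o's existence theorem does not extend to systems of Skorokhod equations driven by Gaussian non-martingales: one explicit system of three equations with smooth Lipschitz coefficients is solvable only if the driving process is a martingale. For fractional Brownian motion and linear diffusion coefficients we determine exactly when the theorem survives. The diffusion matrices have to be simultaneously symmetrizable if $H>\frac12$, and simultaneously diagonalizable over the reals if $H<\frac12$.
\end{abstract}

\section{Introduction}

This paper is concerned with systems of stochastic differential equations
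\begin{equation}\label{eq:intro}
\ud Y_t=b(t,Y_t)\,\ud t+\sum_{k=1}^m\sigma_k(Y_t)\,\dd X^k_t,\quad 0\le t\le T,\qquad Y_0=y_0\in\R^d,
\end{equation}
where $X$ is a centered Gaussian process and $\dd$ stands for Skorokhod (or Wick--It\^o) integration. The guiding example is fractional Brownian motion with Hurst parameter $H\in(0,1)$. For $H=\frac12$, It\^o's theorem provides a solution whenever the coefficients are Lipschitz continuous. Whether this remains true for $H\ne\frac12$ is a basic question left open by the fractional It\^o calculus of \cite{DHP}. Picard iteration does not close, because the variance of a Skorokhod integral involves the Malliavin derivative of the integrand; see the discussions in \cite{NT} and \cite{Hu}.

Our first main result answers the question for systems in the negative. We write down an autonomous system in $\R^3$, with smooth coefficients whose derivatives are all bounded, that has an integrable solution if and only if $X$ is a martingale. For fractional Brownian motion with $H\neq\frac12$, existence fails on every time interval, and it can fail without any drift. Our second main result describes what remains of It\^o's theorem in the fractional case when $\sigma_k(y)=A_ky$. For $H>\frac12$, the system is well-posed for all Lipschitz drifts if and only if one change of basis makes all $A_k$ symmetric. For $H<\frac12$, the matrices must in addition commute.

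The known positive results are mainly for linear or scalar equations. Linear fractional equations are solved by chaos expansion in \cite{NT} and \cite{LS}. Jien and Ma \cite{JM} treat scalar equations with a linear diffusion coefficient and a random nonlinear drift for all $H$, by adapting Buckdahn's anticipating Girsanov transformation \cite{Bu}. For nonlinear $\sigma$ and $H>\frac12$, Hu \cite{Hu} views the scalar equation as a first order partial differential equation on path space and solves it by characteristics up to a positive random time. He suggests that systems can be treated likewise. A Lipschitz theory for a modified, conditional equation is given in \cite{DO}. The closest work on systems that we know of concerns linear Brownian equations with anticipating initial values \cite{BN,BMN}. In particular, Buckdahn and Nualart \cite{BN} use the $S$-transform and obtain solutions with all moments when the diffusion matrix has real eigenvalues and the initial value is sufficiently smooth. In our setting the initial value is deterministic, all data are adapted, and the obstruction is created by the memory of the noise.

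The key idea comes from Bender and Viitasaari \cite{BV}, who proved a non-existence theorem for linear \emph{backward} equations. They test the equation with Wick exponentials. This disposes of the stochastic integral, however it has been extended, and shows that a solution must be the image of the data under an explicit operator. That operator is unbounded as soon as some increment of $X$ is correlated with the past. We carry this argument over to forward equations. Their quasi-conditional expectation is then replaced by Wick multiplication with a fundamental matrix, and we detect its unboundedness with Wick exponentials of imaginary argument. From Hu's point of view, our counterexample is a version of Hadamard's ill-posed Cauchy problem. Our criterion is a relative of the theorems of Lax and Mizohata \cite{Lax,Miz} and of Friedrichs \cite{Fr} on hyperbolic systems.

The paper is organized as follows. Section \ref{sec:int} fixes a weak notion of Skorokhod integral, so that non-existence cannot be attributed to a small domain. In Section \ref{sec:main} we define solutions and state the results. Section \ref{sec:op} studies the solution operator through its $S$-transform and contains all the negative results. In Section \ref{sec:ex} we construct solutions when the criterion holds. The substantial case is that of non-commuting symmetric matrices, for which no Girsanov transformation is available. There we use the Segal--Bargmann transform and a family of time-dependent weights.

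\section{Mild Skorokhod integration}\label{sec:int}

Throughout, $X=(X^1,\dots,X^m)$ consists of independent copies of a centered Gaussian process with continuous paths, $X_0=0$ and covariance $R$. We assume that $R(\cdot,r)$ has bounded variation for every $r\in[0,T]$. This holds for martingales and for fractional Brownian motion, where
$$
R(t,r)=\tfrac12\big(t^{2H}+r^{2H}-|t-r|^{2H}\big).
$$
We realize $X$ as the coordinate process on the space $\Omega$ of continuous paths starting at zero, with completed natural filtration $(\cF_t)$, and write $L^q=L^q(\Omega,\cF_T,P)$. For matrices, $|\cdot|$ is the operator norm. The letters $c,C$ denote positive constants that may change from line to line.

Let $\cE$ be the space of step functions $h=\sum_j c_j\1_{(0,t_j]}$ with $c_j\in\R^m$, and let $\cE_\C=\cE+i\cE$. For a path $z$ put $z[h]=\sum_jc_j\cdot z_{t_j}$. For $g,h\in\cE_\C$ we set
$$
I(h)=X[h],\quad \la g,h\ra=\E[I(g)I(h)],\quad \|h\|^2=\E|I(h)|^2,\quad \uh(t)=\E[X_tI(h)].
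$$
The path $\uh$ is continuous and of bounded variation, and $\uh[g]=\la g,h\ra$. The Wick exponential and the $S$-transform are
$$
e^{\diamond I(h)}=\exp\big(I(h)-\tfrac12\la h,h\ra\big),\qquad (SF)(h)=\E\big[Fe^{\diamond I(h)}\big].
$$
For $h\in i\cE$ the Wick exponential has constant modulus, and $SF$ is a multiple of the Fourier transform of $F\,\ud P$. Hence $F\in L^1$ is determined by the restriction of $SF$ to $i\cE$. If $F\in L^q$ with $q>1$, then $(SF)(h)$ is an entire function of the coefficients $c_j$, and $F$ is also determined by the restriction to $\cE$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Sbound}
|(SF)(h)|\le e^{\|h\|^2/2}\,\|F\|_{L^2},\qquad h\in\cE_\C .
\end{equation}

The next definition follows the $S$-transform approach of \cite{Be,BV}, except that it uses bounded test variables only.

\begin{defn}\label{def:int}
Let $u$ be a measurable $\R^m$-valued process such that $\int_0^T\E|u_s|\,|\ud_sR(s,r)|<\infty$ for every $r$. We call $F\in L^1$ the \emph{mild Skorokhod integral} $\int_0^tu_s\cdot\dd X_s$ if
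\begin{equation}\label{eq:dual}
(SF)(h)=\int_0^t(Su_s)(h)\cdot\ud\uh(s)\qquad\text{for all }h\in i\cE .
\end{equation}
\end{defn}

If $F\in L^2$ and $\sup_s\E|u_s|^2<\infty$, then \eqref{eq:dual} extends to all $h\in\cE_\C$ by analytic continuation.

\begin{exa}\label{ex:int}
(i) Let $X$ be a martingale with variance function $V$. Then $\ud\uh=h\,\ud V$, and $e^{\diamond I(h)}$ is the terminal value of an exponential martingale. So the It\^o integral of a square integrable adapted process satisfies \eqref{eq:dual}.

(ii) Let $X$ be a fractional Brownian motion. Then \eqref{eq:dual} is the duality between the divergence and the Malliavin derivative \cite{Nu}, applied to $e^{\diamond I(h)}$. Thus the classical Skorokhod integral is covered. Conversely, suppose that $H>\frac12$, $F\in L^2$ and $\sup_s\E|u_s|^2<\infty$. Then \eqref{eq:dual} implies that $u\1_{[0,t]}$ belongs to the classical domain and has divergence $F$. Indeed, $L^2(0,T)$ embeds into the space of deterministic integrands, and the Wick exponentials span a core of the derivative.

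(iii) The extended divergence of \cite{LN} and the Wick--It\^o integral of \cite{Be} use other test functions $h$. For fractional Brownian motion and integrands bounded in $L^2$ they satisfy \eqref{eq:dual} as well; see Appendix \ref{sec:A}.
\end{exa}

\section{Skorokhod systems and discussion of main results}\label{sec:main}

\begin{defn}
A measurable process $Y$ is a \emph{mild solution} of \eqref{eq:intro} if $\int_0^T\E|b(s,Y_s)|\,\ud s<\infty$ and, for every $t\in[0,T]$ and $j\le d$, the random variable
$$
Y^j_t-y_0^j-\int_0^tb^j(s,Y_s)\,\ud s
$$
is the mild Skorokhod integral of $(\sigma_k^j(Y))_{k\le m}$ over $[0,t]$. The solution is called \emph{square integrable} if $\sup_t\E|Y_t|^2<\infty$.
\end{defn}

A mild solution need not be adapted, continuous or Malliavin differentiable. Our counterexample is built from the functions
$$
\varphi(x)=\sum_{n\ge1}e^{-\sqrt n}\cos(nx),\qquad \Phi(x)=2\sum_{n\ge1}n^{-2}e^{-\sqrt n}\cos(nx).
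$$
Both are smooth and periodic, and $\Phi''=-2\varphi$.

\begin{thm}\label{thm:non}
Let $m=1$. The system
\begin{equation}\label{eq:counter}
\ud Y^1_t=\dd X_t,\qquad \ud Y^2_t=\varphi(Y^1_t)\,\ud t-Y^3_t\,\dd X_t,\qquad \ud Y^3_t=Y^2_t\,\dd X_t,
\end{equation}
with $Y_0=0$, has a mild solution on $[0,T]$ if and only if $X$ is a martingale on $[0,T]$.
\end{thm}

In the fractional case the drift can be removed.

\begin{cor}\label{cor:driftless}
Let $X$ be a one-dimensional fractional Brownian motion with $H\ne\frac12$, and let
$$
\sigma(y)=\big(1,\ \Phi'(y_1)-y_3,\ y_2-\Phi(y_1)\big),\qquad y_0=(0,\Phi(0),0).
$$
Then there is no $T>0$ for which $\ud Y_t=\sigma(Y_t)\,\dd X_t$, $Y_0=y_0$, has a mild solution on $[0,T]$.
\end{cor}

We next consider, for real $d\times d$ matrices $A_1,\dots,A_m$, the semilinear system
\begin{equation}\label{eq:semi}
\ud Y_t=b(t,Y_t)\,\ud t+\sum_{k=1}^mA_kY_t\,\dd X^k_t,\qquad Y_0=y_0\in\R^d .
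\end{equation}
A drift $b:[0,T]\times\Omega\times\R^d\to\R^d$ is \emph{admissible} if it is progressively measurable and, for some constant $L$,
$$
|b(t,0)|\le L,\qquad |b(t,y)-b(t,y')|\le L|y-y'| .
$$
Let $\cX$ be the Banach space, under the supremum norm, of bounded continuous functions $G:[0,T]\times\Omega\to\R^d$ with $G(t,\omega)=G(t,\omega(\cdot\wedge t))$. Each $G\in\cX$ is an admissible drift that does not depend on $y$. We call the matrices \emph{simultaneously symmetrizable} (respectively \emph{diagonalizable}) if there is an invertible real matrix $M$ such that all $MA_kM^{-1}$ are symmetric (respectively diagonal).

\begin{thm}\label{thm:class}
Let $X$ be an $m$-dimensional fractional Brownian motion and $T>0$. The following are equivalent:
\begin{enumerate}
\item For every $y_0$ and every admissible $b$, \eqref{eq:semi} has exactly one adapted square integrable mild solution, up to modification.
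\item For $y_0=0$ and every $b=G\in\cX$, \eqref{eq:semi} has a square integrable mild solution, adapted or not.
\item One of the following holds:
\begin{itemize}
\item $H=\frac12$;
\item $H>\frac12$ and the $A_k$ are simultaneously symmetrizable;
\item $H<\frac12$ and the $A_k$ are simultaneously diagonalizable.
\end{itemize}
\end{enumerate}
\end{thm}

For $H>\frac12$, the integrals in (i) are classical Skorokhod integrals by Example \ref{ex:int}(ii).

\begin{exa}
For $m=1$ and $H\ne\frac12$, condition (iii) says that $A_1$ is diagonalizable over $\R$. For $m=d=2$ and
$$
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
the system is well-posed for all admissible drifts exactly when $H\ge\frac12$.
\end{exa}

\begin{rem}
Our results concern deterministic time intervals. They do not address solutions up to a random time as in \cite{Hu}, nor scalar equations with nonlinear $\sigma$. Also, the bad drifts in Theorem \ref{thm:class} are path dependent and merely continuous, whereas those in Theorem \ref{thm:non} are explicit, deterministic and smooth.
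\end{rem}

Since (i) trivially implies (ii), Theorem \ref{thm:class} follows from Baire's theorem and the next two statements. They are proved in Sections \ref{sec:op} and \ref{sec:ex}, respectively.

\begin{thm}\label{thm:nec}
If condition (iii) fails, then the set of $G\in\cX$ for which \eqref{eq:semi} with $b=G$ and $y_0=0$ has a square integrable mild solution is meagre in $\cX$.
\end{thm}

\begin{thm}\label{thm:suf}
Condition (iii) implies (i).
\end{thm}

\section{On the solution operator}\label{sec:op}

For a continuous $\C^m$-valued path $z$ of bounded variation, let $U^z_{t,s}$ be the solution of
\begin{equation}\label{eq:U}
U^z_{t,s}=\mathrm{Id}+\sum_k\int_s^tA_kU^z_{u,s}\,\ud z^k_u,\qquad s\le t .
\end{equation}
By Gronwall's lemma, $U^z_{t,s}$ depends continuously on $z$ with respect to the total variation on $[s,t]$, uniformly over paths with a given bound on their variation. The following lemma is the forward counterpart of the representation of solutions in \cite{BV}.

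\begin{lma}\label{lma:rep}
Let $Y$ be a mild solution of \eqref{eq:semi} and $G_s=b(s,Y_s)$. Then
\begin{equation}\label{eq:voc}
(SY_t)(h)=U^{\uh}_{t,0}\,y_0+\int_0^tU^{\uh}_{t,s}\,(SG_s)(h)\,\ud s
\end{equation}
for all $t$ and all $h\in i\cE$. If $Y$ is square integrable and $b$ is admissible, this holds for all $h\in\cE_\C$. Conversely, for admissible $b$, a measurable process with $\sup_t\E|Y_t|^2<\infty$ that satisfies \eqref{eq:voc} on $i\cE$ is a mild solution.
\end{lma}

\begin{proof}
By \eqref{eq:dual}, the equation states that $v(t)=(SY_t)(h)$ satisfies
$$
v(t)=y_0+\int_0^t(SG_s)(h)\,\ud s+\sum_k\int_0^tA_kv(s)\,\ud\uh^k(s).
$$
Any such $v$ is continuous, and this linear Stieltjes equation has the unique solution \eqref{eq:voc}.
\end{proof}

We first apply the lemma to a rotation, identifying $\R^2$ with $\C$.

\begin{pro}\label{pro:rot}
Let $m=1$ and suppose that $X$ is not a martingale. Let $\kappa\in L^1(0,T)$ be continuous and positive on $(0,T]$. Then
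$$
\ud Z_t=\kappa(t)\varphi(X_t)\,\ud t+iZ_t\,\dd X_t,\qquad Z_0=0,
$$
has no mild solution.
\end{pro}

\begin{proof}
Suppose that $Z$ is a mild solution. Take $h=i\lambda\1_{(0,r]}$ with a nonzero integer $\lambda$, so that $\uh=i\lambda R(\cdot,r)$. Lemma \ref{lma:rep} gives
$$
\E\big[Z_te^{i\lambda X_r}\big]=\int_0^t\kappa(s)\,e^{\lambda\E[X_r(X_s-X_t)]}\,\E\big[\varphi(X_s)e^{i\lambda X_r}\big]\,\ud s .
$$
Put $\delta(r,s)^2=\E(X_r-X_s)^2$. Keeping only the term $n=\lambda$ of a positive series, we get
$$
\E\big[\varphi(X_s)e^{i\lambda X_r}\big]=\frac12\sum_{n\ne0}e^{-\sqrt{|n|}-\frac12\E(\lambda X_r-nX_s)^2}\ge\frac12e^{-\sqrt{|\lambda|}-\frac12\lambda^2\delta(r,s)^2}.
$$
Consequently, for all $r,t$ and $\lambda$,
\begin{equation}\label{eq:lower}
\E|Z_t|\ge\frac12e^{-\sqrt{|\lambda|}}\int_0^t\kappa(s)\exp\Big(\lambda\,\E[X_r(X_s-X_t)]-\tfrac12\lambda^2\delta(r,s)^2\Big)\ud s .
\end{equation}

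There are $0<r_0<t\le T$ with $R(r_0,t)\ne R(r_0,r_0)$. Otherwise every increment would be uncorrelated with, hence independent of, the past, and $X$ would be a martingale. By continuity, there are a sign $\varsigma$ and $c_0>0$ such that, for every sufficiently short interval $J=[r_0,r_1]\subset(0,t]$,
$$
\varsigma\,\E[X_r(X_s-X_t)]\ge c_0,\qquad r,s\in J .
$$
Let $\mathcal N(\varepsilon)$ be the least number of $\delta$-balls of radius $\varepsilon$, centered in $J$, that cover $J$. Sudakov's minoration \cite[Theorem 3.18]{LT} states that
$$
\varepsilon\sqrt{\log\mathcal N(\varepsilon)}\le K_0\,\E\sup_{s\in J}X_s
$$
with a universal constant $K_0$. As the paths are continuous, the right side tends to zero when $r_1\downarrow r_0$. We fix $J$ so that it is at most $c_0/2$.

Now choose $\lambda=\varsigma n$ and $\varepsilon^2=c_0/n$. Then $\mathcal N(\varepsilon)\le e^{c_0n/4}$. So there is $r\in J$ such that $\{s\in J:\delta(r,s)\le\varepsilon\}$ has measure at least $|J|e^{-c_0n/4}$. On this set the exponent in \eqref{eq:lower} is at least $c_0n/2$. Therefore
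$$
\E|Z_t|\ge\tfrac12|J|\,\big(\min_J\kappa\big)\,e^{c_0n/4-\sqrt n}\qquad\text{for all }n,
$$
which contradicts $Z_t\in L^1$.
\end{proof}

Theorem \ref{thm:nec} needs more than a single correlation. The next lemma shows that test functions supported in the past produce arbitrary driving paths in the future. We write $r_j=jT/4$.

\begin{lma}\label{lma:dense}
Let $X$ be a fractional Brownian motion with $H\ne\frac12$. The derivatives of the paths $\underline\xi$, where $\xi\in\cE$ is supported in $[0,r_1]$, are dense in $L^1([r_2,T];\R^m)$.
\end{lma}

\begin{proof}
It suffices to consider $m=1$. For $r\le r_1$ and $t\ge r_2$ we have $\partial_tR(t,r)=H(t^{2H-1}-(t-r)^{2H-1})$. If $f\in L^\infty(r_2,T)$ annihilates all these functions, then $r\mapsto\int f(t)(t-r)^{2H-1}\ud t$ is constant on $[0,r_1]$. We differentiate $n\ge1$ times at $r=0$. Since $2H-1$ is not an integer, this gives $\int f(t)t^{2H-1-n}\ud t=0$. Polynomials in $1/t$ are dense in $C[r_2,T]$, so $f=0$.
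\end{proof}

Let $\cK$ be the closure in $\mathrm{GL}_d(\C)$ of the group generated by the matrices $e^{i\tau A_k}$, $\tau\in\R$, $k\le m$.

\begin{pro}\label{pro:kicks}
Let $X$ be a fractional Brownian motion with $H\ne\frac12$, and suppose that the set in Theorem \ref{thm:nec} is not meagre. Then there is a constant $C$ such that
\begin{equation}\label{eq:kicks}
\big|K_ne^{\Delta_nA_1}K_{n-1}\cdots K_1e^{\Delta_1A_1}K_0\big|\le Ce^{\|x\|^2},\qquad \Delta_j=\ux^1(t_j)-\ux^1(t_{j-1}),
\end{equation}
for all partitions $r_3=t_0<\dots<t_n=T$, all $K_0,\dots,K_n\in\cK$, and all $x\in\cE$ whose coordinates other than the first vanish.
\end{pro}

\begin{proof}
For $h\in\cE_\C$ define a bounded linear map $\Lambda_h:\cX\to\C^d$ by
$$
\Lambda_hG=e^{-\|h\|^2/2}\int_0^TU^{\uh}_{T,s}(SG_s)(h)\,\ud s .
$$
If $G$ admits a square integrable solution $Y$, then $\sup_h|\Lambda_hG|\le\|Y_T\|_{L^2}$ by \eqref{eq:Sbound} and \eqref{eq:voc}. By the Banach--Steinhaus theorem, $\sup_h\|\Lambda_h\|<\infty$.

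Let $h=x+i\xi$, with $\xi\in\cE$ supported in $[0,r_1]$. Let $\theta:[0,T]\to\C^d$ be continuous and supported in $[r_2,r_3]$. The real and imaginary parts of $G_s=\theta(s)e^{-iI(\xi)}$ belong to $\cX$, and
$$
(SG_s)(h)=\theta(s)\,e^{\frac12\|\xi\|^2-i\la x,\xi\ra}.
$$
Since $\|h\|^2=\|x\|^2+\|\xi\|^2$, we obtain
\begin{equation}\label{eq:free}
\Big|\int_{r_2}^{r_3}U^{\ux+i\eta}_{T,s}\,\theta(s)\,\ud s\Big|\le C\|\theta\|_\infty\,e^{\|x\|^2/2}
\end{equation}
for $\eta=\underline\xi$. The right side does not involve $\xi$. By Lemma \ref{lma:dense}, \eqref{eq:free} therefore holds for every absolutely continuous $\eta:[r_2,T]\to\R^m$.

Take $\eta$ constant on $[r_2,r_3]$. For $s$ in this interval,
$$
U^{\ux+i\eta}_{T,s}=U^{\ux+i\eta}_{T,r_3}\,e^{(\ux^1(r_3)-\ux^1(s))A_1},\qquad |\ux^1(r_3)-\ux^1(s)|\le T^H\|x\| .
$$
Choose $\theta(s)=\theta_0(s)e^{-(\ux^1(r_3)-\ux^1(s))A_1}v$, where $\theta_0$ is a fixed bump function of integral one and $v$ is any unit vector. This yields
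$$
\big|U^{\ux+i\eta}_{T,r_3}\big|\le Ce^{\|x\|^2/2+C\|x\|}\le Ce^{\|x\|^2}.
$$

By continuity it suffices to prove \eqref{eq:kicks} when each $K_j$ is a finite product of generators. Then $K_j$ is the solution of \eqref{eq:U} along $i$ times a polygon with sides parallel to the axes. Let the increments of $\eta$ run through this polygon during a short subinterval of $[r_3,T]$ adjacent to $t_j$, and let $\eta$ be locally constant elsewhere. As these intervals shrink, the variation of $\ux$ on them tends to zero. Hence $U^{\ux+i\eta}_{T,r_3}$ converges to the product in \eqref{eq:kicks}.
\end{proof}

We can now prove the negative results of Section \ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thm:non}]
If $X$ is a martingale, the It\^o solution is a mild solution by Example \ref{ex:int}(i). Conversely, let $Y$ be a mild solution. Then $(SY^1_t)(h)=\uh(t)=(SX_t)(h)$ on $i\cE$, so $Y^1_t=X_t$. Thus $Z=Y^2+iY^3$ solves the equation of Proposition \ref{pro:rot} with $\kappa=1$, and $X$ must be a martingale.
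\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:driftless}]
For a mild solution we again have $Y^1=X$. Differentiating $S(e^{inX_t})(h)=\exp(in\uh(t)-\frac12n^2t^{2H})$ in $t$ and summing over $n$ gives the It\^o formula
$$
\ud\Phi(X_t)=\Phi'(X_t)\,\dd X_t-2Ht^{2H-1}\varphi(X_t)\,\ud t
$$
in the mild sense. Hence $Z=Y^2+iY^3-\Phi(X)$ solves the equation of Proposition \ref{pro:rot} with $\kappa(t)=2Ht^{2H-1}$. This is impossible, because $X$ is not a martingale on any interval $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $H\ne\frac12$ and suppose that the set is not meagre. We show that (iii) holds.

With $x=0$, \eqref{eq:kicks} says that the group $\cK$ is bounded, hence compact. Averaging $K^*K$ over $\cK$ gives a positive definite Hermitian matrix $\Pi$ with $K^*\Pi K=\Pi$ for all $K\in\cK$. Differentiating along $e^{i\tau A_k}$ gives $A_k^{\mathsf T}\Pi=\Pi A_k$. The same identity holds for the real part $\Pi_0$ of $\Pi$, which is symmetric and positive definite. So all $\Pi_0^{1/2}A_k\Pi_0^{-1/2}$ are symmetric. This settles the case $H>\frac12$.

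Let $H<\frac12$. After a change of basis the $A_k$ are symmetric, and we have to show that they commute. Suppose, after relabelling, that $A_1A_2\ne A_2A_1$. Then $iA_1$ is a non-central element of the Lie algebra of the compact connected Lie group $\cK\subset\mathrm U(d)$. It lies in the Lie algebra of a maximal torus, and some root does not vanish on it. The reflection in that root is induced by an element $K\in\cK$; see \cite[Chapters IV, V]{BtD}. Thus $A'=KA_1K^{-1}$ is Hermitian, commutes with $A_1$, and differs from $A_1$. As $A_1-A'$ has trace zero, there is a common unit eigenvector $v$ with
$$
A_1v=\lambda_+v,\qquad A'v=\lambda_-v,\qquad \nu:=\tfrac12(\lambda_+-\lambda_-)>0 .
$$

Let $(t_j)$ be the uniform partition of $[r_3,T]$ into $n$ intervals. Put $x_n=\sum_j\varsigma_j\1_{(t_{j-1},t_j]}e_1$, with signs $\varsigma_j$. The average of $\|x_n\|^2$ over all choices of signs is $n(T/4n)^{2H}$. Since $H<\frac12$, we can choose the signs so that $\|x_n\|\to\infty$. For $x=\varepsilon x_n$ we have
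$$
\sum_j|\Delta_j|\ge\sum_j\varsigma_j\Delta_j=\varepsilon\|x_n\|^2,\qquad \Big|\sum_j\Delta_j\Big|\le T^H\varepsilon\|x_n\| .
$$
Choose the $K_j$ in \eqref{eq:kicks} so that the product consists of the factors $e^{\Delta_jA_1}$ when $\Delta_j\ge0$ and $Ke^{\Delta_jA_1}K^{-1}=e^{\Delta_jA'}$ when $\Delta_j<0$. It multiplies $v$ by
$$
\exp\Big(\nu\sum_j|\Delta_j|+\tfrac12(\lambda_++\lambda_-)\sum_j\Delta_j\Big).
$$
Therefore $\nu\varepsilon\|x_n\|^2-C\varepsilon\|x_n\|\le C+\varepsilon^2\|x_n\|^2$. For $\varepsilon=\nu/2$ and large $n$ this is false.
\end{proof}

\section{On the existence of solutions}\label{sec:ex}

In this section $X$ is a fractional Brownian motion, and we prove Theorem \ref{thm:suf}. The case $H=\frac12$ is It\^o's theorem combined with Example \ref{ex:int}(i). A change of basis preserves admissibility, so we may assume that the $A_k$ are diagonal if $H<\frac12$ and symmetric if $H>\frac12$.

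In both cases we construct linear operators $\cU_{t,s}$, taking $\cF_s$-measurable to $\cF_t$-measurable random vectors, such that
\begin{equation}\label{eq:SU}
S(\cU_{t,s}F)(h)=U^{\uh}_{t,s}\,(SF)(h),\qquad h\in i\cE .
\end{equation}
By Lemma \ref{lma:rep}, the task is then to solve
\begin{equation}\label{eq:fix}
Y_t=\cU_{t,0}\,y_0+\int_0^t\cU_{t,s}\,b(s,Y_s)\,\ud s .
\end{equation}
We denote by $Y^{(n)}$ the Picard iterates for \eqref{eq:fix}, starting from $Y^{(0)}=0$. The integrals are Bochner integrals in separable spaces on which the $S$-transform separates points. So measurability in the time variables follows from \eqref{eq:SU} and Pettis' theorem, and we always take jointly measurable versions.

The diagonal case is a vector version of the Girsanov method of \cite{Bu,JM}.

\begin{proof}[Proof of Theorem \ref{thm:suf} for $H<\frac12$]
For $g\in\cE$ and $F\in L^1$ put
$$
(\cT_gF)(\omega)=e^{\diamond I(g)}(\omega)\,F(\omega-\underline g).
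$$
By the Cameron--Martin formula, $\cT_g$ is a positive isometry of $L^1$ with $S(\cT_gF)(h)=e^{\la g,h\ra}(SF)(h)$ on $i\cE$. In particular $\cT_g\cT_{g'}=\cT_{g+g'}$. Let $a^j\in\R^m$ be the vector of the $j$th diagonal entries of $A_1,\dots,A_m$. We let $\cU_{t,s}$ act on the $j$th coordinate as $\cT_{a^j\1_{(s,t]}}$. Then \eqref{eq:SU} holds and adaptedness is preserved. Uniqueness follows from \eqref{eq:fix} and Gronwall's lemma in $L^1$.

For existence, let $D^n_t=|Y^{(n+1)}_t-Y^{(n)}_t|$. Positivity gives
$$
D^0_t\le\sum_j\Big(|y_0|\,\cT_{a^j\1_{(0,t]}}1+L\int_0^t\cT_{a^j\1_{(s,t]}}1\,\ud s\Big),\qquad
D^n_t\le L\sum_j\int_0^t\cT_{a^j\1_{(s,t]}}D^{n-1}_s\,\ud s .
$$
Hence $D^n_t$ is dominated by a mixture, of total mass at most $C^{n+1}/n!$, of variables $\cT_g1=e^{\diamond I(g)}$. Here each $g$ is bounded by $\max_j|a^j|$ and is constant on the intervals of a partition of $[0,T]$ into at most $n+3$ pieces.

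Let $\Gamma$ be the covariance matrix of the increments of $X^1$ over such a partition. Its off-diagonal entries are nonpositive because $H<\frac12$. Its row sums are nonnegative because $R(\cdot,T)$ is increasing on $[0,T]$. So $\sum_{j,l}|\Gamma_{jl}|\le2\sum_j\Gamma_{jj}$, and $\|g\|^2\le C(n+1)$. Since $\|e^{\diamond I(g)}\|_{L^2}=e^{\|g\|^2/2}$, we conclude that
$$
\sup_t\|D^n_t\|_{L^2}\le C^{n+1}/n! .
$$
Thus the iterates converge in $L^2$, uniformly in $t$, to an adapted solution of \eqref{eq:fix}.
\end{proof}

From now on, $H>\frac12$ and the $A_k$ are symmetric. Fix $\alpha\in(\frac12,H)$, put $p=1/\alpha<2$, and write $[\cdot]_\alpha$ for the H\"older seminorm. We use the following facts from Young's theory \cite{FV,HN}. If $M$ is an $\alpha$-H\"older path of complex matrices on $[s,t]$, then the equation $\ud V=\ud M\,V$, $V_s=\mathrm{Id}$, has a unique solution. It depends continuously on $M$ in the $\alpha$-H\"older norm, and
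\begin{equation}\label{eq:young}
|V_t|\le2\exp\big(C(t-s)[M]_\alpha^{p}\big),\qquad C=C(\alpha,d).
\end{equation}
In particular, \eqref{eq:U} defines $U^z_{t,s}$ for $\alpha$-H\"older paths $z$.

On an auxiliary probability space, with expectation $\E^*$, take independent two-sided $m$-dimensional Brownian motions $W^1,W^2$. Let $(\cG_s)_{s\ge0}$ be their joint filtration, including all negative times. Define fractional Brownian motions on $[0,T]$ by the Mandelbrot--Van Ness formula \cite{MVN}, and combine them into a complex one:
$$
B^j_u=c_H\int_{-\infty}^u\Big((u-r)^{H-\frac12}-(-r)_+^{H-\frac12}\Big)\ud W^j_r,\qquad \zeta=\frac{B^1+iB^2}{\sqrt2}.
$$
For $g,h\in\cE$ we have $\E^*[e^{\zeta[g]}\overline{e^{\zeta[h]}}]=e^{\la g,h\ra}$. Hence $\cB e^{\diamond I(h)}=e^{\zeta[h]}$ extends to a linear isometry $\cB$ on $L^2$, the Segal--Bargmann transform (cf.\ \cite{Ja}). We apply it coordinatewise. If $F$ is $\cF_s$-measurable, then $\cB F$ is $\cG_s$-measurable.

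The first lemma shows that weights depending only on the real part of $\zeta$ correspond to pointwise weights on $\Omega$. It rests on the classical formula for the position marginal of the Husimi function. Pointwise weights are what we need in order to use the Lipschitz condition on $b$.

\begin{lma}\label{lma:weight}
Let $w>0$ be a function of $W^1$ such that $w$ and $1/w$ have all moments. Then there is a random variable $\varpi>0$ on $\Omega$ with
$$
\E^*\big[|\cB F|^2w\big]=\E\big[|F|^2\varpi\big],\qquad F\in L^2 .
$$
Moreover, $\varpi$ and $1/\varpi$ have all moments. If $w\ge1$, then $\varpi\ge1$, and if $w\le1$, then $\varpi\le1$.
\end{lma}

\begin{proof}
Let $X'$ be an independent copy of $X$. For $g,h,\xi\in\cE$, a Gaussian computation gives
$$
\E^*\Big[e^{\zeta[g]}\,\overline{e^{\zeta[h]}}\,e^{i\sqrt2B^1[\xi]}\Big]=e^{\la g,h\ra+i\la g+h,\xi\ra-\|\xi\|^2}
=\E\Big[e^{\diamond I(g)}e^{\diamond I(h)}e^{i(X+X')[\xi]}\Big].
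$$
By bilinearity, density and uniqueness of Fourier transforms, the law of $\sqrt2B^1$ under the density $|\cB F|^2$ equals the law of $X+X'$ under the density $|F|^2$. Write $\E^*[w\,|\,B^1,B^2]=\E^*[w\,|\,B^1]=\bar w(\sqrt2B^1)$ and put $\varpi=\E[\bar w(X+X')\,|\,X]$. This gives the identity and the last assertion. Jensen's inequality gives $\E\varpi^q\le\E^*w^q$ for $|q|\ge1$.
\end{proof}

Let $\cW_s$ be the real span of the vectors $e^{\diamond I(g)}v$, where $v\in\R^d$ and $g\in\cE$ is supported in $[0,s]$.

\begin{lma}\label{lma:mult}
For $F\in\cW_s$ and $t\ge s$ there is an $\cF_t$-measurable $\cU_{t,s}F\in L^2$ that satisfies \eqref{eq:SU} and
$$
\cB(\cU_{t,s}F)=U^\zeta_{t,s}\,\cB F .
$$
\end{lma}

\begin{proof}
Call a functional $\Psi$ of $\alpha$-H\"older paths \emph{representable} if there is a real $\cF_t$-measurable $F'\in L^2$ with $\cB F'=\Psi(\zeta)$ and $(SF')(h)=\Psi(\uh)$ for all $h\in\cE$. These functionals form a real vector space. It is closed under limits for which $\Psi_n(\zeta)\to\Psi(\zeta)$ in mean square and $\Psi_n(\uh)\to\Psi(\uh)$ for every $h\in\cE$.

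The space contains $e^{z[g]}$ for every $g\in\cE$ supported in $[0,t]$. Differentiating in the coefficients of $g$, we see that it contains the product of $e^{z[g]}$ with any real polynomial in finitely many values $z_u$, $u\le t$.

Let $z^\pi$ be the polygonal interpolation of $z$ along a partition $\pi$ of $[s,t]$. Then $U^{z^\pi}_{t,s}$ is a finite product of matrix exponentials of increments of $z$. Summing their power series shows that the entries of $e^{z[g]}U^{z^\pi}_{t,s}$ are representable.

Finally, let the mesh tend to zero. The paths $\zeta$ and $\uh$ are H\"older continuous of some order larger than $\alpha$, so their interpolations converge in the $\alpha$-H\"older norm. Also $[\zeta^\pi]_\alpha\le3[\zeta]_\alpha$. By \eqref{eq:young}, $p<2$ and Fernique's theorem, dominated convergence applies. Hence the entries of $e^{z[g]}U^z_{t,s}$ are representable. This proves the lemma with \eqref{eq:SU} for $h\in\cE$, and analytic continuation gives $h\in i\cE$.
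\end{proof}

We now choose the weights. Put $\gamma=\alpha-H+\frac12\in(0,\frac12)$, fix $\gamma'\in(\frac12,\frac32-H)$, and define
$$
N_s=\sup_{\substack{0\le u\le s\\-\infty<r<u}}\frac{|W^1_u-W^1_r|}{(u-r)^\gamma+(u-r)^{\gamma'}},\qquad N=N_T .
$$
The seminorm $N$ is finite almost surely, so it has Gaussian tails by Fernique's theorem. Let $N_s'$ be the same supremum taken over $s\le r<u\le T$. Then $N_s$ is $\cG_s$-measurable, $N'_s$ is independent of $\cG_s$, and
\begin{equation}\label{eq:N}
\max(N_s,N_s')\le N\le N_s+N_s' .
\end{equation}

The next estimate is the core of the existence proof. Its point is that the weights do not involve $W^2$. Symmetry of the $A_k$ makes the past of $W^2$ harmless, however large it is. We split the noise into a prediction and an innovation, a familiar device in the study of fractional equations (see, e.g., \cite{Ha}).

\begin{pro}\label{pro:key}
There is $\mu>0$ with the following property. For every $\beta\in\R$, the weights $w_t=\exp((\beta-\mu t)N^p)$ satisfy
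$$
\E^*\big[|U^\zeta_{t,s}|^2w_t\,\big|\,\cG_s\big]\le C\,\E^*[w_s\,|\,\cG_s],\qquad 0\le s\le t\le T,
$$
with a deterministic constant $C$ independent of $s$ and $t$.
\end{pro}

\begin{proof}
For $u\ge s$ write $B^j_u-B^j_s=P^j_u+Q^j_u$, where
$$
Q^j_u=c_H\int_s^u(u-r)^{H-\frac12}\,\ud W^j_r .
$$
The processes $Q^j$ are independent of $\cG_s$. The processes $P^j$ are $\cG_s$-measurable, and integration by parts gives
$$
\dot P^j_u=c\int_{-\infty}^s(u-r)^{H-\frac52}(W^j_s-W^j_r)\,\ud r,\qquad u>s .
$$
By the choice of $\gamma$ and $\gamma'$,
\begin{equation}\label{eq:pred}
|\dot P^1_u|\le CN(u-s)^{\alpha-1}.
\end{equation}
The same bound holds for $P^2$ with another finite random constant.

Let $O_u$ solve $\dot O_u=\frac{i}{\sqrt2}\sum_k\dot P^{2,k}_uA_kO_u$ with $O_s=\mathrm{Id}$. This path is $\cG_s$-measurable and $\alpha$-H\"older. It is unitary, because the $A_k$ are symmetric. Put $\tilde A_k(u)=O_u^{-1}A_kO_u/\sqrt2$, so that $|\tilde A_k(u)|\le|A_k|$. By the product rule, $V_u=O_u^{-1}U^\zeta_{u,s}$ solves $\ud V=\ud(M'+M'')\,V$, where
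$$
M'_u=\sum_k\int_s^u\tilde A_k\,\ud P^{1,k},\qquad M''_u=\sum_k\int_s^u\tilde A_k\,\ud\big(Q^{1,k}+iQ^{2,k}\big).
$$
From \eqref{eq:pred} we get $[M']_\alpha\le CN$.

Given $\cG_s$, the process $M''$ is centered Gaussian. The increments of each $Q^{j,k}$ are Wiener integrals of nonnegative kernels, so they are nonnegatively correlated. Passing to the limit in Riemann sums, we find
$$
\E^*\big[|M''_v-M''_u|^2\,\big|\,\cG_s\big]\le C\sum_{j,k}\E^*|Q^{j,k}_v-Q^{j,k}_u|^2\le C|v-u|^{2H}.
$$
Let $\Xi=[M'']_\alpha$, taken on $[s,T]$. The Garsia--Rodemich--Rumsey inequality \cite[Appendix A]{FV} gives
\begin{equation}\label{eq:Xi}
\E^*\big[e^{2c_1\Xi^2}\,\big|\,\cG_s\big]\le C
\end{equation}
with deterministic constants $c_1,C>0$ independent of $s$. Since $|U^\zeta_{t,s}|=|V_t|$, \eqref{eq:young} provides a constant $\mu$ such that
$$
|U^\zeta_{t,s}|^2\le4\exp\big(\mu(t-s)\max(N,\Xi)^p\big).
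$$

On $\{\Xi\le N\}$ this yields $|U^\zeta_{t,s}|^2w_t\le4w_s$. On $\{\Xi>N\}$ we use $p<2$ and $\Xi>N_s$ to get
$$
|U^\zeta_{t,s}|^2w_t\le4e^{(\mu T+|\beta|)\Xi^p}\le Ce^{c_1\Xi^2}\le Ce^{2c_1\Xi^2}e^{-c_1N_s^2}.
$$
By \eqref{eq:Xi}, therefore,
$$
\E^*\big[|U^\zeta_{t,s}|^2w_t\,\big|\,\cG_s\big]\le4\,\E^*[w_s\,|\,\cG_s]+Ce^{-c_1N_s^2}.
$$
Finally, \eqref{eq:N} and Jensen's inequality show that
$$
\E^*[w_s\,|\,\cG_s]\ge\exp\big(-CN_s^p-C\,\E^*N^p\big)\ge c\,e^{-c_1N_s^2}.
$$
So the second term is absorbed by the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf} for $H>\frac12$]
Fix $\beta$, and let $\varpi_t$ be associated with $w_t$ by Lemma \ref{lma:weight}. Let $\mathcal L_t$ be the Hilbert space of $\cF_t$-measurable random vectors with
$$
\|F\|_t^2:=\E\big[|F|^2\varpi_t\big]<\infty .
$$
By H\"older's inequality, the $\cF_t$-measurable part of $L^4$ embeds continuously and densely into $\mathcal L_t$, and $\mathcal L_t$ embeds into $L^{3/2}$. The $S$-transform on $\cE$ is injective on $L^{4/3}$, so $\cW_t$ is dense in the $\cF_t$-measurable part of $L^4$. Hence it is dense in $\mathcal L_t$.

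For $F\in\cW_s$ the variable $\cB F$ is $\cG_s$-measurable. Lemmas \ref{lma:weight} and \ref{lma:mult} and Proposition \ref{pro:key} thus give
$$
\|\cU_{t,s}F\|_t^2=\E^*\big[|U^\zeta_{t,s}\cB F|^2w_t\big]\le C\,\E^*\big[|\cB F|^2w_s\big]=C\|F\|_s^2 .
$$
So $\cU_{t,s}$ extends to an operator from $\mathcal L_s$ to $\mathcal L_t$, bounded uniformly in $s,t$, and \eqref{eq:SU} persists. Since the weights are pointwise,
$$
\|b(s,F)-b(s,F')\|_s\le L\|F-F'\|_s,\qquad \|b(s,0)\|_s\le L\,(\E^*w_0)^{1/2}.
$$

For existence take $\beta=\mu T$. Then $\varpi_t\ge1$, so $\|\cdot\|_t$ dominates the $L^2$-norm. By induction,
$$
\|Y^{(n+1)}_t-Y^{(n)}_t\|_t\le C^{n+1}t^n/n! .
$$
The limit of the iterates is an adapted square integrable solution of \eqref{eq:fix}, and hence a mild solution.

For uniqueness take $\beta=0$. Then $0<\varpi_t\le1$, so every adapted square integrable mild solution has $\sup_t\|Y_t\|_t<\infty$. By Lemma \ref{lma:rep} and \eqref{eq:SU}, both sides of \eqref{eq:fix} have the same $S$-transform, so \eqref{eq:fix} holds in $\mathcal L_t$. Two such solutions therefore satisfy
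$$
\|Y_t-Y'_t\|_t\le C\int_0^t\|Y_s-Y'_s\|_s\,\ud s,
$$
and they coincide by Gronwall's lemma.
\end{proof}

\appendix
\section{On Example \ref{ex:int}}\label{sec:A}

Let $X$ be a fractional Brownian motion, $F\in L^2$ and $\sup_s\E|u_s|^2<\infty$. We may take $m=1$. A function $h\in C_c^\infty(0,T)$ is the superposition $-\int h'(r)\1_{(0,r]}\,\ud r$ of step functions. This defines $I(h)$ and $\uh$, and
$$
\dot{\uh}(s)=H\int_0^Th'(r)\,\mathrm{sgn}(s-r)\,|s-r|^{2H-1}\,\ud r
$$
is bounded. Such $h$ are therefore among the test functions of the integrals in Example \ref{ex:int}(iii). It remains to see that the identity \eqref{eq:dual} for all real $h\in C_c^\infty(0,T)$ is equivalent to Definition \ref{def:int}.

The maps $r\mapsto X_r\in L^2$ and $r\mapsto\partial_sR(\cdot,r)\in L^1(0,T)$ are continuous on $[0,T]$. Smoothing the jumps of a step function $h$ inside $(0,T)$ hence gives $h_n\in C_c^\infty(0,T)$ with $I(h_n)\to I(h)$ in $L^2$ and $\dot{\uh}_n\to\dot{\uh}$ in $L^1(0,T)$. In the other direction, Riemann sums approximate a smooth $h$ by step functions in the same sense. Both sides of \eqref{eq:dual} are continuous under this convergence. Real and imaginary step functions give equivalent conditions by analytic continuation, which completes the argument.

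\end{document}
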